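\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\meas}{\mathcal{M}}
\newcommand{\Ca}{C^{0,\alpha}}
\newcommand{\ca}{c^{0,\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Periodic optimisation for $\beta$-transformations]{Typical periodic optimisation fails for quasi-Sturmian $\beta$-transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $\beta>1$ for which the map $t\mapsto\beta t \bmod 1$ has typical periodic optimisation in the little H\"older space of exponent $\alpha$. The property fails exactly when the expansion of $1$ generates an infinite minimal subshift of eventual complexity $n+k$ and its prefix of length $n$ has frequency at least a constant times $\beta^{-\alpha n}$. In the full H\"older and Lipschitz spaces the first condition alone forces failure. This gives a negative answer to the question whether every $\beta$-transformation has typical periodic optimisation. For uncountably many $\beta$, all small H\"older perturbations of the identity function have the same aperiodic maximising measure.

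Markov approximations reduce the problem to the orbit closure of the expansion of $1$. If a measure on this set remains maximising under perturbation, then closing up pseudo-orbits with downward jumps shows that all transfer functions are controlled by a single monotone one, and this determines the complexity. For the converse we solve the cohomological equation on a quasi-Sturmian subshift and use the distribution function of its invariant measure as a sub-action.
\end{abstract}

\maketitle

\section{Introduction}

In 1996 Hunt and Ott \cite{HO} observed numerically that the orbit of a chaotic map along which a smooth function has the largest average tends to be periodic. Yuan and Hunt \cite{YH} turned this into a conjecture: for an expanding or Axiom~A system, the functions maximised by a periodic orbit should contain an open dense set. The property is now called \emph{typical periodic optimisation}. Contreras, Lopes and Thieullen \cite{CLT} proved it for expanding circle maps in the little H\"older spaces, which are the closures of the smooth functions in the H\"older norms. Contreras \cite{Con} settled the Lipschitz and H\"older cases for open expanding maps, and Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} treated Axiom~A attractors. For a measure-theoretic form of the conjecture see \cite{HKL}.

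These results rest on shadowing, and the simplest expanding maps without shadowing are the $\beta$-transformations $T_\beta(t)=\beta t\bmod 1$. Their periodic measures are dense among the invariant ones \cite{Sig}. Density is not enough in general, as Huang, Jenkinson, Xu and Zhang \cite{HJXZ} showed with a subshift constructed for the purpose. For $\beta$-transformations, however, the evidence was favourable. Hao, Huang, Jenkinson and Li \cite{HHJL} proved typical periodic optimisation in the H\"older spaces for a residual set of parameters and for almost every parameter. Their method leaves out certain parameters, which they call emergent, for which the orbit closure of $1$ might carry the maximising measures of a whole open set of functions. Two questions remain. Does this ever happen, and if so, for which $\beta$?

We show that it does happen, and in the little H\"older spaces we find all parameters for which it does. Call $\beta$ \emph{quasi-Sturmian} if the expansion of $1$ generates an infinite minimal subshift with exactly $n+k$ words of length $n$, for some $k$ and all large $n$. Theorem~\ref{thm:little} says that typical periodic optimisation fails in the little H\"older space of exponent $\alpha$ if and only if $\beta$ is quasi-Sturmian and the prefix of length $n$ of the expansion has frequency at least a constant times $\beta^{-\alpha n}$. In that case the property fails for smooth functions as well. The answer can depend on the exponent: every $\alpha_0\in(0,1)$ is the threshold between success and failure for some $\beta$.

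Theorem~\ref{thm:big} concerns the full H\"older and Lipschitz spaces, the setting of \cite{HHJL}. There the property fails for every quasi-Sturmian $\beta$. It holds whenever some word has unbounded discrepancy in the expansion of $1$, which covers further emergent parameters such as the Komornik--Loreti constant. We do not close the gap between these two conditions.

Sturmian measures have a long history in ergodic optimisation, notably in the work of Bousch \cite{Bou} on the doubling map. Parameters with Sturmian expansions were studied by Chi and Kwon \cite{CK}, and extremal digit frequencies in $\beta$-shifts by Boyland, de Carvalho and Hall \cite{BCH}. For the doubling map an irrational Sturmian measure has periodic competitors with rotation numbers on both sides of its own, and a small perturbation lets one of them win. A suitable $\beta$-shift contains the competitors from one side only. This is the source of our counterexamples. Much of the work goes into showing that, in the little H\"older spaces, there is no other source.

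The reduction to the orbit closure of $1$ in Section~\ref{sec:reduction} is a version of the structural theorems of \cite{HHJL,HJXZ}. We give a short proof by approximating minimal sets from outside by shifts of finite type. Sections~\ref{sec:qs} and~\ref{sec:rigid} contain the two halves of the classification.

\section{Definitions and notation}

Fix $\beta>1$. We order the sequences $x=x_0x_1\ldots$ over $\{0,\ldots,\lceil\beta\rceil-1\}$ lexicographically, write $\sigma$ for the shift, and put $\pi(x)=\sum_{k\ge0}x_k\beta^{-k-1}$. The \emph{expansion of $1$} is the largest sequence $a$ with $\pi(a)=1$ that does not end in $0^\infty$. Set
\[
X=\{x:\sigma^kx\le a\text{ for all }k\ge0\},\qquad Z=\overline{\{\sigma^ka:k\ge0\}}.
\]
By Parry \cite{Par}, $\pi$ maps $X$ continuously and monotonically onto $[0,1]$. Moreover, a sequence of nonnegative integers is the expansion of $1$ for some $\beta$ if and only if it does not end in $0^\infty$ and is at least as large as all its shifts.

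Let $m(x,y)$ be the length of the longest common prefix of $x$ and $y$. If $x>y$ are in $X$ and $m=m(x,y)$, then
\begin{equation}\label{eq:pi}
\beta^{-m-1}\pi(\sigma^{m+1}x)\le \pi(x)-\pi(y)\le\beta^{-m}.
\end{equation}
Let $X_M$ be the set of points of $X$ in which $0^M$ does not occur. On $X_M$ the left-hand side of \eqref{eq:pi} is at least $\beta^{-m-1-M}$. Every subsystem of $X$ that avoids $0^\infty$ lies in some $X_M$.

We write $\meas$ for the set of $\sigma$-invariant probability measures on $X$. By \eqref{eq:pi}, $\pi$ is injective outside a countable set of non-periodic points, so it is injective on $\meas$. If $a$ is not periodic, $\pi$ identifies $\meas$ with the set of $T_\beta$-invariant measures. If $a$ is periodic, $\meas$ also accounts for the orbit of $1$ under the left-continuous version of $T_\beta$, which has to be included for maxima to exist.

For $0<\alpha\le1$ let $\Ca$ be the space of $\alpha$-H\"older functions on $[0,1]$. Its norm $\|\cdot\|_\alpha$ is the sum of the supremum norm and the H\"older constant. For $\alpha<1$, the \emph{little H\"older space} $\ca$ is the closure of the Lipschitz functions in $\Ca$. The letter $\B$ denotes either space. We put
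\[
\theta=\beta^{-\alpha},\qquad\rho(x,y)=\theta^{m(x,y)},\qquad \hat\varphi=\varphi\circ\pi .
\]
For functions on subsets of $X$, the word \emph{Lipschitz} and the norm $\|\cdot\|$ refer to $\rho$. Thus $\|\hat\varphi\|\le\|\varphi\|_\alpha$. A function has \emph{range} $n$ if it depends only on $x_0,\ldots,x_{n-1}$. We write $S_ng=\sum_{k<n}g\circ\sigma^k$. We use freely McShane's theorem that a bounded Lipschitz function on a subset of a metric space extends with the same bound and the same Lipschitz constant. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

\begin{defn}
A measure $\mu\in\meas$ is \emph{maximising} for $\varphi$ if $\int\hat\varphi\,d\mu$ equals $P(\varphi)=\max_{\nu\in\meas}\int\hat\varphi\,d\nu$. We say that $T_\beta$ has \emph{typical periodic optimisation} (TPO) in $\B$ if every function in some open dense subset of $\B$ has a unique maximising measure and this measure is carried by a periodic orbit.
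\end{defn}

Define a metric on $\meas$ by
\[
D(\mu,\nu)=\sup\Big\{\Big|\int\hat\psi\,d\mu-\int\hat\psi\,d\nu\Big|:\psi\in\B,\ \|\psi\|_\alpha\le1\Big\}.
\]
Mollification shows that $D$ is the same for $\Ca$ and $\ca$.

\begin{defn}
A function $\varphi$ \emph{locks} $\mu\in\meas$ if there is $r>0$ such that
\begin{equation}\label{eq:lock}
\int\hat\varphi\,d\mu-\int\hat\varphi\,d\nu\ge rD(\mu,\nu)\quad\text{for all }\nu\in\meas.
\end{equation}
\end{defn}

The functions that lock $\mu$ form an open set, and each has $\mu$ as its only maximising measure. So TPO fails in $\B$ if some member of $\B$ locks a non-periodic measure. Conversely, if $\mu$ is maximising for $\varphi+\psi$ whenever $\psi\in\B$ and $\|\psi\|_\alpha\le r$, then \eqref{eq:lock} holds.

Let $\Lang_n$ be the set of words of length $n$ that occur in $Z$, let $\Lang=\bigcup_{n\ge0}\Lang_n$, and let $p(n)=\#\Lang_n$. The cylinder $[v]$ always means the set of points \emph{of $Z$} that begin with $v$. If $Z$ is infinite and minimal, then $\sigma(Z)=Z$, every invariant measure on $Z$ is non-atomic with full support, and $p$ is strictly increasing.

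\begin{defn}
We call $Z$ \emph{balanced} if for every $v\in\Lang$ there is a number $f_v$ such that the functions $S_n\one_{[v]}-nf_v$ are uniformly bounded on $Z$. We call $\beta$ \emph{quasi-Sturmian} if $Z$ is infinite and minimal and $p(n+1)=p(n)+1$ for all large $n$.
\end{defn}

For quasi-Sturmian words see \cite{Cas}. A balanced subshift is uniquely ergodic. If $\beta$ is quasi-Sturmian then $Z$ is balanced, a known fact that also follows from Lemma~\ref{lem:cohom}. Writing $\mu$ for the invariant measure on $Z$, we then consider the condition
\begin{equation}\label{eq:R}\tag{$R_\alpha$}
\inf_{n\ge1}\ \beta^{\alpha n}\,\mu[a_0\ldots a_{n-1}]>0 .
\end{equation}

We need two results from the literature.

\begin{thm}[Contreras \cite{Con}]\label{thm:con}
Let $\Sigma$ be an irreducible one-sided shift of finite type with the metric $\theta^{m(x,y)}$, where $0<\theta<1$. The functions with a periodic maximising measure on $\Sigma$ are dense in the space of Lipschitz functions on $\Sigma$.
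\end{thm}

\begin{thm}[Gottschalk and Hedlund, see {\cite[Theorem 2.9.4]{KH}}]\label{thm:GH}
Let $T$ be a minimal continuous map of a compact metric space. A continuous function with uniformly bounded Birkhoff sums has the form $u\circ T-u$ with $u$ continuous.
\end{thm}

What survives of shadowing in $X$ is that downward jumps are allowed.

\begin{lemma}\label{lem:down}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $wz\in X$, $z'\in X$ and $z'\le z$, then $wz'\in X$.
\item If $y\in X$ and $\sigma^ny>y$, then $(y_0\ldots y_{n-1})^\infty\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each shift of $wz'$ either is a shift of $z'$ or is at most the corresponding shift of $wz$. This gives (i). For (ii) put $w=y_0\ldots y_{n-1}$. If $w^ky\in X$ and $w^ky\le y$, then $w^ky<\sigma^ny$. Hence $w^{k+1}y\le y$, and $w^{k+1}y\in X$ by (i). Now use induction and let $k\to\infty$.
\end{proof}

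\section{Examples}\label{sec:examples}

We begin with parameters on which the main results can be tested. For irrational $\gamma\in(0,1)$ and $t\in[0,1)$ put $x_k(t)=\lfloor t+(k+1)\gamma\rfloor-\lfloor t+k\gamma\rfloor$. The closure of these sequences is the Sturmian subshift of slope $\gamma$. It is minimal and has $n+1$ words of length $n$ (see \cite[Chapter 2]{Lot}), and the image of Lebesgue measure under $t\mapsto x(t)$ is invariant. This map is increasing, so the largest point of the subshift is the limit as $t\uparrow1$, namely
\[
a_k=\lceil(k+1)\gamma\rceil-\lceil k\gamma\rceil .
\]
Therefore $a$ is the expansion of $1$ for a quasi-Sturmian parameter $\beta_\gamma\in(1,2)$. The slope $\gamma=(\sqrt5-1)/2$ gives $\beta_\gamma\approx1.835$.

\begin{prop}\label{prop:sturm}
The parameter $\beta_\gamma$ satisfies \eqref{eq:R} if and only if $\inf_{q\ge1}\beta_\gamma^{\alpha q}\{q\gamma\}>0$, where $\{\cdot\}$ is the fractional part. For every $\alpha_0\in(0,1)$ there is $\gamma$ such that \eqref{eq:R} holds for $\alpha>\alpha_0$ and fails for $\alpha<\alpha_0$.
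\end{prop}
\begin{proof}
The first $n$ digits of $x(t)$ and $a$ agree exactly when $t\ge1-\{q\gamma\}$ for $1\le q\le n$. Hence $\mu[a_0\ldots a_{n-1}]=\min_{q\le n}\{q\gamma\}$, which gives the first claim.

For the second, choose the partial quotients $d_1,d_2,\ldots$ of $\gamma$ inductively, starting with $d_1=1$. Given $d_1,\ldots,d_k$, let $q_k$ be the $k$th denominator, let $\gamma_k=[0;d_1,\ldots,d_k,1,1,\ldots]$, and put $d_{k+1}=\lceil\beta_{\gamma_k}^{\alpha_0q_k}\rceil$. The expansions of $1$ for the slopes $\gamma_k$ converge digit by digit to that for $\gamma$, so $\beta_{\gamma_k}\to\beta_\gamma$. Thus $(\log q_{k+1})/q_k\to\alpha_0\log\beta_\gamma$. It remains to recall that $\{q\gamma\}>1/(2q_{k+1})$ for $q_k\le q<q_{k+1}$, and that $\{q_k\gamma\}<1/q_{k+1}$ for even $k$.
\end{proof}

Next let $t_0t_1\ldots=01101001\ldots$ be the Thue--Morse sequence. Then $t_1t_2\ldots$ is the expansion of $1$ for the Komornik--Loreti constant $\beta\approx1.787$ \cite{KL}, and $Z$ is infinite and minimal. The following fact is known.

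\begin{prop}\label{prop:KL}
For the Komornik--Loreti constant, $Z$ is not balanced.
\end{prop}
\begin{proof}
Put $E(n)=\#\{k<n:t_k\ne t_{k+1}\}-2n/3$. The relations $t_{2k}=t_k$ and $t_{2k+1}=1-t_k$ give $E(2n)=-E(n)$ and $E(2n+1)=1/3-E(n)$. So $E$ is bounded along the powers of $2$, and balance would force $f_{01}+f_{10}=2/3$. But $E(4n+1)=E(n)+1/3$, so $E$ is unbounded.
\end{proof}

\section{Reduction to the orbit of $1$}\label{sec:reduction}

The first two lemmas let us penalise an invariant measure for leaving a subsystem.

\begin{lemma}\label{lem:penalty}
Let $W\subseteq X$ be a subsystem such that $W=\{0^\infty\}$ or $0^\infty\notin W$, and let $Y$ be an open neighbourhood of $W$. Let $\chi\ge0$ be a smooth function on $[0,1]$ whose zero set is $\pi(W)$. Then $\nu(X\setminus Y)\le C\int\hat\chi\,d\nu$ for all $\nu\in\meas$.
\end{lemma}
\begin{proof}
Let $x\notin W$. We claim that $\hat\chi(\sigma^kx)>0$ for some $k$. This is clear if $W=\{0^\infty\}$ or $\pi(x)\notin\pi(W)$. Otherwise $\pi(x)=\pi(z)$ for some $z\in W$, and by \eqref{eq:pi} one of $x,z$ ends in $0^\infty$. It must be $x$, and $\chi(0)>0$. By compactness, a finite sum $\sum_{k\le n}\hat\chi\circ\sigma^k$ is bounded away from zero on $X\setminus Y$. Now integrate.
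\end{proof}

\begin{lemma}\label{lem:extend}
Let $g$ be Lipschitz on $X$. Suppose that $g=\kappa+v\circ\sigma-v$ on a subsystem $W$, where $\kappa\in\R$ and $v$ is Lipschitz on $W$. Then for all $\nu\in\meas$,
\[
\Big|\int g\,d\nu-\kappa\Big|\le(\|g\|+2\theta^{-1}\|v\|)\int\rho(x,W)\,d\nu(x).
\]
\end{lemma}
\begin{proof}
Extend $v$ to $X$. The function $g-\kappa-v\circ\sigma+v$ vanishes on $W$ and has Lipschitz constant at most $\|g\|+2\theta^{-1}\|v\|$.
\end{proof}

The next lemma goes back to Yuan and Hunt \cite{YH} in the hyperbolic setting.

\begin{lemma}\label{lem:periodic}
If $\varphi\in\B$ has a periodic maximising measure $\mu$, then $\varphi$ is a limit in $\B$ of functions that lock $\mu$.
\end{lemma}
\begin{proof}
Let $W$ be the periodic orbit and $n$ its period. Let $Y$ be the set of points whose prefix of length $2n$ occurs in $W$. If $x,\ldots,\sigma^{k-1}x\in Y$, then $\rho(x,W)\le\theta^k$. Hence $\rho(\cdot,W)\le\sum_{k\ge0}\theta^k\one_{X\setminus Y}\circ\sigma^k$. On the finite set $W$, every $\hat\psi$ is the sum of its mean and a coboundary $v\circ\sigma-v$ with $\|v\|\le C\|\psi\|_\alpha$. Lemmas~\ref{lem:extend} and~\ref{lem:penalty} give
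\[
D(\mu,\nu)\le C\nu(X\setminus Y)\le C\int\hat\chi\,d\nu .
\]
So $\varphi-\eps\chi$ locks $\mu$ for every $\eps>0$.
\end{proof}

The following is an instance of the subordination criterion of Morris \cite{Mor}.

\begin{lemma}\label{lem:subord}
If $\nu$ is maximising for $\varphi\in\Ca$, then the Birkhoff sums of $f=\hat\varphi-P(\varphi)$ are uniformly bounded on the support of $\nu$. In particular, every invariant measure on that support is maximising.
\end{lemma}
\begin{proof}
Given $x\in X$ and $n\ge1$, let $w$ be the word $x_0\ldots x_{n-1}$ with its last nonzero digit, if any, lowered by one. By Lemma~\ref{lem:down}(i), $wz\in X$ for every $z\in X$, so $w^\infty\in X$. We have $S_nf(w^\infty)\le0$, and the first $n$ digits of $x$ and $w^\infty$ differ in at most one place. Hence $S_nf(x)\le2\|\varphi\|_\alpha/(1-\theta)$.

Thus $V=\sup_{n\ge0}S_nf$ is a bounded Borel function with $f\le V-V\circ\sigma$. Since $\int f\,d\nu=0$, equality holds $\nu$-almost everywhere. So $|S_nf|\le\sup V$ almost everywhere, and by continuity on the support.
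\end{proof}

\begin{prop}\label{prop:dichotomy}
If TPO fails in $\B$, then $Z$ is infinite, minimal and balanced, and some $\varphi\in\B$ locks the invariant measure of $Z$.
\end{prop}
\begin{proof}
The functions that lock a periodic measure form an open set, which by assumption is not dense. By Lemma~\ref{lem:periodic}, there is a nonempty open set $U\subseteq\B$ no member of which has a periodic maximising measure.

Let $W\subseteq X$ be minimal. If $a\in W$, then $W=Z$. If $a\notin W$ and $W\ne\{0^\infty\}$, choose $M$ such that neither $a_0\ldots a_{M-1}$ nor $0^M$ occurs in $W$. Consider the Markov approximation $\Sigma$, formed by the sequences all of whose words of length $M$ occur in $W$. It is an irreducible shift of finite type. Each of its words of length $M$ is smaller than $a_0\ldots a_{M-1}$, so $W\subseteq\Sigma\subseteq X_M$.

Now take the countable family consisting of $\{0^\infty\}$, all irreducible shifts of finite type contained in some $X_M$, and $Z$ if $Z$ is minimal. By Lemma~\ref{lem:subord}, every $\varphi\in\B$ has a maximising measure on a member $W$ of this family. For each $W$ this is a closed condition on $\varphi$. By Baire's theorem, a single $W$ serves for all $\varphi$ in an open ball $U'\subseteq U$.

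The set $W$ is not a periodic orbit. Suppose that it is a shift of finite type in $X_M$. On $W$ the metrics $\rho(x,y)$ and $|\pi(x)-\pi(y)|^\alpha$ are comparable. If $\B=\Ca$, Theorem~\ref{thm:con} and McShane's theorem produce a member of $U'$ with a periodic maximising measure. If $\B=\ca$, we start from a Lipschitz member of $U'$ and argue in the same way with exponent $1$. Both cases contradict the choice of $U$. So $W=Z$, and $Z$ is infinite and minimal.

Fix $\varphi\in U'$. For $\psi\in\B$ and small $\eps$, both $\varphi$ and $\varphi+\eps\psi$ have maximising measures with support $Z$. By Lemma~\ref{lem:subord}, $\hat\psi$ minus a constant has uniformly bounded sums on $Z$. Since $\pi$ is injective on $Z$, every $\one_{[v]}$ is the restriction of such a $\hat\psi$. Thus $Z$ is balanced. Its unique invariant measure is maximising throughout $U'$, so $\varphi$ locks it.
\end{proof}

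\section{Quasi-Sturmian parameters}\label{sec:qs}

Throughout this section $\beta$ is quasi-Sturmian, $p(n+1)=p(n)+1$ for $n\ge N$, and $\mu$ is an invariant measure on $Z$.

For $\ell\ge N$ exactly one word $R_\ell\in\Lang_\ell$ has more than one right extension. It is a suffix of $R_{\ell+1}$, so it is followed by two letters $e<e'$ that do not depend on $\ell$. Likewise, exactly one word $\Lambda_\ell\in\Lang_\ell$ has more than one left extension, and it is preceded by two letters $b,b'$ that do not depend on $\ell$. The words $\Lambda_\ell$ are the prefixes of a point $\lambda\in Z$, which is the only point with two preimages in $Z$.

A word is \emph{minimal forbidden} if it is not in $\Lang$ but all its proper subwords are. If $dvd'$ is minimal forbidden, where $d,d'$ are letters and $|v|=\ell\ge N$, then $v=R_\ell=\Lambda_\ell$.

\begin{lemma}\label{lem:structure}
The letters $b,b'$ can be labelled so that the following hold.
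\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A minimal forbidden word of length $\ell+2\ge N+2$ is either $b\Lambda_\ell e$, and then $\lambda_\ell=e'$, or $b'\Lambda_\ell e'$, and then $\lambda_\ell=e$.
\item For $\ell\ge N$ we have $\mu[b'\Lambda_{\ell+1}]=\mu[b'\Lambda_\ell]$ unless $b\Lambda_\ell e$ is minimal forbidden.
\item For $\ell\ge N$ we have $\sigma[b\Lambda_\ell]=\{y\in[\Lambda_\ell]:y\ge\lambda\}$ and $\sigma[b'\Lambda_\ell]=\{y\in[\Lambda_\ell]:y\le\lambda\}$.
\item There is a word $w_*$, possibly empty, with $a=w_*b'\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction on $\ell\ge N$ that
\begin{equation}\label{eq:pair}
\mu[R_\ell e]=\mu[b\Lambda_\ell],\qquad\mu[R_\ell e']=\mu[b'\Lambda_\ell].
\end{equation}
Consider the Rauzy graph, with vertices $\Lang_N$ and edges $\Lang_{N+1}$. It is strongly connected. Follow the path starting with the edge $R_Ne$ until it first arrives at $R_N$ or $\Lambda_N$. It must arrive at $\Lambda_N$, since otherwise it would be a cycle that cannot be entered from $\Lambda_N$. The same holds for $R_Ne'$. The interior vertices of both paths have one incoming and one outgoing edge. So the paths end with different edges, and $\mu$ is constant on the edges of each. This fixes the labelling and gives \eqref{eq:pair} for $\ell=N$.

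If $R_\ell\ne\Lambda_\ell$, the four numbers in \eqref{eq:pair} are the same for $\ell$ and $\ell+1$. Suppose that $R_\ell=\Lambda_\ell=v$. Since exactly one word of length $\ell+1$ has two right extensions, exactly three of $bve$, $bve'$, $b've$, $b've'$ are in $\Lang$. By \eqref{eq:pair}, $\mu[bve']=\mu[b've]$. So the missing word is $bve$ or $b've'$. In the first case $R_{\ell+1}=b'v$ and $\Lambda_{\ell+1}=ve'$. In the second case $R_{\ell+1}=bv$, $\Lambda_{\ell+1}=ve$ and $\mu[b've]=\mu[b'v]$. In both cases \eqref{eq:pair} holds for $\ell+1$. We have also proved (i) and (ii).

If $y\in[\Lambda_N]$ and $y>\lambda$, then for some $m\ge N$ the point $y$ begins with $\Lambda_me'$ and $\lambda_m=e$. So $b'\Lambda_me'\notin\Lang$, and the preimage of $y$ is $by$. The case $y<\lambda$ is symmetric. This gives (iii).

Suppose that no shift of $a$ equals $b'\lambda$. If $y=\sigma^ka$ is the largest point of its cylinder of length $N$, it is the largest point of its cylinder $[dv]$ of length $N+1$. Then $dv\ne b'\Lambda_N$ by (iii), so $\sigma y=\max\sigma[dv]=\max[v]$. By induction, the orbit of $a=\max Z$ has at most $p(N)$ points. This contradiction proves (iv).
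\end{proof}

The point $a$ is the only preimage of $b'\lambda$ under $\sigma^{|w_*|}$ in $Z$, because the orbit of $a$ meets $\lambda$ only once. By compactness we may increase $N$ so that
\begin{equation}\label{eq:past}
wb'\Lambda_N\in\Lang\text{ and }|w|=|w_*|\quad\Longrightarrow\quad w=w_*.
\end{equation}
Then $\mu[b'\Lambda_\ell]=\mu[w_*b'\Lambda_\ell]$ for $\ell\ge N$, and so
\begin{equation}\label{eq:Rlambda}
\text{\eqref{eq:R} holds if and only if }\inf_{\ell\ge N}\theta^{-\ell}\mu[b'\Lambda_\ell]>0.
\end{equation}

Define a continuous function on the whole of $X$ by $F(x)=\mu\{z\in Z:z\le x\}$. Put
\begin{align*}
G(x)&=(F(\lambda)-F(\sigma x))^+&&\text{if $x$ begins with $b\Lambda_N$,}\\
G'(x)&=(F(\sigma x)-F(\lambda))^+&&\text{if $x$ begins with $b'\Lambda_N$,}
\end{align*}
and let $G$ and $G'$ be zero elsewhere. Both vanish on $Z$.

\begin{lemma}\label{lem:F}
There is a function $f_0$ of range $N+1$ such that, whenever $x\in X$ begins with a word of $\Lang_{N+1}$,
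\[
F(x)-F(\sigma x)=f_0(x)+G(x)-G'(x).
\]
\end{lemma}
\begin{proof}
Let $x$ begin with $dv\in\Lang_{N+1}$. Only $\lambda$ has two preimages, so $\mu(\sigma A)=\mu(A)$ for Borel $A\subseteq Z$. Hence, up to an additive constant depending on $dv$, the number $F(x)$ equals $\mu\{y\in\sigma[dv]:y\le\sigma x\}$. Up to another such constant, this is $F(\sigma x)$ if $v\ne\Lambda_N$. By Lemma~\ref{lem:structure}(iii), it is $\max(F(\sigma x),F(\lambda))$ if $dv=b\Lambda_N$, and $\min(F(\sigma x),F(\lambda))$ if $dv=b'\Lambda_N$.
\end{proof}

On $Z$ we thus have $f_0=F-F\circ\sigma$. The next lemma says that $1$ and $f_0$ span the Lipschitz cohomology of $Z$, with no loss of regularity.

\begin{lemma}\label{lem:cohom}
Every Lipschitz function $g$ on $Z$ can be written as
\[
g=\int g\,d\mu+\kappa f_0+v\circ\sigma-v,\qquad|\kappa|+\|v\|\le C\|g\|.
\]
If $g$ is locally constant, so is $v$.
\end{lemma}
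\begin{proof}
For $\ell\ge N$ let $s_\ell^-=\max[R_\ell e]$ and $s_\ell^+=\min[R_\ell e']$. These points are adjacent in the order of $Z$. Let $H_\ell$ be the indicator of $\{y\in Z:y\ge s_\ell^+\}$, which has range $\ell+1$. Put $J_\ell=g(s_\ell^+)-g(s_\ell^-)$, so that $|J_\ell|\le\theta^\ell\|g\|$.

The function $g-\sum_{\ell\ge N}J_\ell H_\ell$ is Lipschitz and takes equal values at $s_\ell^-$ and $s_\ell^+$ for every $\ell\ge N$. A cylinder of length $N$ splits into at most $p(n)$ cylinders of length $n$, and consecutive ones meet at such a pair. So the oscillation of the function on it is $O(p(n)\theta^n)$ for every $n$. Therefore the function has range $N$.

By Lemma~\ref{lem:structure}(iii), $\sigma$ maps each cylinder of length $N+1$ increasingly onto an order interval of $Z$. Hence $\sigma s_{\ell+1}^\pm=s_\ell^\pm$, and $H_\ell\circ\sigma=H_{\ell+1}$ on the cylinder that contains $s_{\ell+1}^\pm$. The image of any other cylinder cannot contain both $s_\ell^-$ and $s_\ell^+$, so on it both functions are constant. Thus $H_\ell\circ\sigma-H_{\ell+1}$ has range $N+1$.

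Put $A_\ell=\sum_{m>\ell}J_m$ and $v_1=\sum_{\ell\ge N}A_\ell H_\ell$. Then $|A_\ell|\le C\theta^\ell\|g\|$, so $\|v_1\|\le C\|g\|$. Summation by parts gives
\[
v_1\circ\sigma-v_1=\sum_{\ell\ge N}A_\ell(H_\ell\circ\sigma-H_{\ell+1})-A_NH_N+\sum_{\ell>N}J_\ell H_\ell .
\]
So $g-v_1\circ\sigma+v_1$ has range $N+1$. If $g$ is locally constant, all these sums are finite.

The functions of range $N+1$, modulo coboundaries of functions of range $N$, form a space of dimension $p(N+1)-p(N)+1=2$. The classes of $1$ and $f_0$ are independent, because $\int f_0\,d\mu=0$ and $F$ is not locally constant on $Z$. The lemma now follows by finite-dimensional linear algebra.
\end{proof}

\begin{prop}\label{prop:suff}
Let $\beta$ be quasi-Sturmian and $0<\alpha\le1$. Some function in $\Ca$ locks $\mu$. If \eqref{eq:R} holds, this function can be chosen in $C^\infty$. If in addition $\beta=\beta_\gamma$, the identity function locks $\mu$.
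\end{prop}
\begin{proof}
The sets $\pi[v]$ with $v\in\Lang_{N+1}$ are compact and disjoint. So there is a smooth $\varphi_0$ such that $g=\hat\varphi_0$ equals $f_0$ near $Z$. Choose $L\ge|w_*|+N+1$ such that $g=f_0$ on the set $Y$ of points of $X$ that begin with a word of $\Lang_L$. For $\nu\in\meas$ put
\[
\eps(\nu)=\nu(X\setminus Y),\qquad I(\nu)=\int G\,d\nu\ge0 .
\]

Suppose that $y\in Y$ and that $x=\sigma^{|w_*|}y$ begins with $b'\Lambda_N$. By \eqref{eq:past}, $y=w_*x$. Since $y\le a=w_*b'\lambda$, we get $\sigma x\le\lambda$. By invariance,
\begin{equation}\label{eq:up}
\nu\{x:x\text{ begins with }b'\Lambda_N\text{ and }\sigma x>\lambda\}\le\eps(\nu).
\end{equation}
Integrating the identity of Lemma~\ref{lem:F}, we obtain
\begin{equation}\label{eq:deficit}
\Big|\int g\,d\nu+I(\nu)\Big|\le C\eps(\nu),\qquad\int g\,d\mu=0 .
\end{equation}
For $\|\psi\|_\alpha\le1$, apply Lemma~\ref{lem:cohom} to $\hat\psi|_Z$ and then Lemma~\ref{lem:extend} to $\hat\psi-\kappa g$. Together with \eqref{eq:deficit} this gives
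\begin{equation}\label{eq:D}
D(\mu,\nu)\le C\Big(I(\nu)+\eps(\nu)+\int\rho(x,Z)\,d\nu(x)\Big).
\end{equation}
Take $\chi$ from Lemma~\ref{lem:penalty} for $W=Z$. By \eqref{eq:deficit}, for large $K$ the smooth function $\varphi=\varphi_0-K\chi$ satisfies
\begin{equation}\label{eq:gain}
\int\hat\varphi\,d\mu-\int\hat\varphi\,d\nu\ge I(\nu)+\eps(\nu).
\end{equation}
It remains to control the integral in \eqref{eq:D}.

Assume \eqref{eq:R}. Put $\eta(x)=\theta^n$ if $x$ begins with a minimal forbidden word of length $n$, and $\eta(x)=0$ if it begins with no such word. If $x\notin Z$, its shortest prefix outside $\Lang$ ends with a minimal forbidden word. Hence
\[
\rho(x,Z)\le\theta^{-1}\sum_{k\ge0}\theta^k\eta(\sigma^kx).
\]
Let $x\in Y$ and $\eta(x)>0$. By Lemma~\ref{lem:structure}(i), either $x$ belongs to the set in \eqref{eq:up}, or $x$ begins with $b\Lambda_\ell e$, where $\lambda_\ell=e'$ and $\eta(x)=\theta^{\ell+2}$. In the latter case, \eqref{eq:Rlambda} gives
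\[
G(x)\ge\mu\{y\in[\Lambda_{\ell+1}]:y\le\lambda\}=\mu[b'\Lambda_{\ell+1}]\ge\delta\eta(x).
\]
So $\int\rho(x,Z)\,d\nu\le C(I(\nu)+\eps(\nu))$, and $\varphi$ locks $\mu$.

For $\beta=\beta_\gamma$ we may take $N=0$. Then $b=0$, $b'=1$, the word $w_*$ is empty, and $f_0(x)=x_0-\gamma$. The estimates above apply with $L=1$, $Y=X$ and $g=f_0$, and yield $D(\mu,\nu)\le-C\int f_0\,d\nu$. Since $x_0=\beta\pi(x)-\pi(\sigma x)$, we have $\int f_0\,d\nu=(\beta-1)\int\pi\,d\nu-\gamma$. So the identity locks $\mu$.

Finally, drop \eqref{eq:R}, and take $L$ so large that $0^L\notin\Lang$. Given $x\notin Z$, choose $z\in Z$ with $\pi(z)$ nearest to $\pi(x)$, and let $m=m(x,z)$. Then $\rho(x,Z)\le\theta^m$. If $\sigma^{m+1}x\in Y$, then $|\pi(x)-\pi(z)|\ge\beta^{-m-1-L}$ by \eqref{eq:pi}. Therefore
\[
\rho(x,Z)\le C\dist(\pi(x),\pi(Z))^\alpha+\sum_{m\ge0}\theta^m\one_{X\setminus Y}(\sigma^{m+1}x).
\]
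By \eqref{eq:D} and \eqref{eq:gain}, the function $\varphi-\dist(\cdot,\pi(Z))^\alpha$ locks $\mu$.
\end{proof}

\section{Locking forces low complexity}\label{sec:rigid}

In this section $0<\alpha<1$, the subshift $Z$ is infinite, minimal and balanced, and its invariant measure $\mu$ is locked by some $\varphi\in\ca$. Fix $M$ with $Z\subseteq X_M$. The next lemma is the only place where we need the little H\"older space.

\begin{lemma}\label{lem:lc}
We may choose $\varphi$ so that $\hat\varphi$ is locally constant on $X_M$.
\end{lemma}
\begin{proof}
Locking is an open condition, so we may assume that $\varphi$ is Lipschitz on $[0,1]$. For $x\in X_M$ let $x^{(n)}$ be the smallest point of $X_M$ with the same first $n$ digits, and put $\psi_n(\pi(x))=\hat\varphi(x)-\hat\varphi(x^{(n)})$. By \eqref{eq:pi}, the functions $\psi_n$ on $\pi(X_M)$ are bounded by $C\beta^{-n}$ and have uniformly bounded Lipschitz constants. Extend them to $[0,1]$ with the same bounds. Then $\|\psi_n\|_\alpha\le C\beta^{-(1-\alpha)n}$, so we can replace $\varphi$ by $\varphi-\psi_n$ for large $n$.
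\end{proof}

By Theorem~\ref{thm:GH}, each locally constant $g$ on $Z$ has a continuous \emph{transfer function} $u_g$, unique up to a constant, with $g-\int g\,d\mu=u_g\circ\sigma-u_g$. Put $h=-u_{\hat\varphi}$.

Suppose that $y\in Z$, $\sigma^ny>y$ and $m(y,\sigma^ny)\ge\ell\ge M$. By Lemma~\ref{lem:down}(ii), the periodic point $(y_0\ldots y_{n-1})^\infty$ lies in $X$. It agrees with $y$ in the first $n+\ell$ digits, so it lies in $X_M$. Let $\nu_{y,n}$ be the invariant measure on its orbit. For every function $g$ of range $\ell$ on $X_M$,
\begin{equation}\label{eq:close}
n\Big(\int g\,d\nu_{y,n}-\int g\,d\mu\Big)=u_g(\sigma^ny)-u_g(y).
\end{equation}
Taking $g=\hat\varphi$ and using \eqref{eq:lock}, we get for large $\ell$
\begin{equation}\label{eq:key}
h(\sigma^ny)-h(y)\ge rnD(\mu,\nu_{y,n})>0 .
\end{equation}

\begin{lemma}\label{lem:mono}
The function $h$ is not locally constant. For each locally constant $g$ on $Z$ there are $C$ and $\ell$ such that
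\[
|u_g(z)-u_g(y)|\le C\,(h(z)-h(y))\quad\text{whenever }y,z\in Z,\ y<z,\ m(y,z)\ge\ell .
\]
In particular, $h$ is non-decreasing on all sufficiently long cylinders.
\end{lemma}
\begin{proof}
Choose $\psi\in\ca$ such that $\hat\psi$ is locally constant on $X_M$ and equals $g$ on $Z$. If $z=\sigma^ny$, the inequality follows from \eqref{eq:close} for $\hat\psi$ and from \eqref{eq:key}. The general case follows by continuity, since the orbit of $y$ is dense and the conditions on $z$ are open. Every cylinder contains a pair $y<\sigma^ny$, so \eqref{eq:key} also gives the first claim.
\end{proof}

We shall use one more remark. \emph{If a locally constant $g$ has rational values and rational mean, then $u_g$ is locally constant.} Indeed, $\exp(2\pi\mathrm{i}\,qu_g)$ is invariant for some integer $q\ge1$, hence constant by minimality.

\begin{lemma}\label{lem:rank}
There is an irrational $\omega$ such that $\mu[v]\in\Q+\Q\omega$ for all $v\in\Lang$. There are also $N\ge1$ and a continuous $u\colon Z\to\R$, non-decreasing on each cylinder of length $N$, such that $u\circ\sigma-u$ has range $N$ and takes values in $\omega+\Z$.
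\end{lemma}
\begin{proof}
Write $u_v$ for the transfer function of $\one_{[v]}$. Up to a constant, $h$ is a finite linear combination of the $u_v$. As $h$ is not locally constant, some $\mu[v_0]$ is irrational.

Let $v\in\Lang$. On each sufficiently long cylinder, $u_{v_0}$ and $u_v$ are Lipschitz functions of the real number $h$, by Lemma~\ref{lem:mono}. So the image of $Z$ under $(u_{v_0},u_v)$ has zero area in $\R^2/\Z^2$. This image is closed and invariant under translation by $(-\mu[v_0],-\mu[v])$. By Kronecker's theorem, $\mu[v]=q+q'\mu[v_0]$ with $q,q'\in\Q$. By the remark above, $u_v-q'u_{v_0}$ is locally constant.

It follows that $h-\kappa u_{v_0}$ is locally constant for some real $\kappa$, and $\kappa\ne0$. Take $u=\operatorname{sgn}(\kappa)\,u_{v_0}$ and $\omega=-\operatorname{sgn}(\kappa)\,\mu[v_0]$.
\end{proof}

In the coordinate $u$ the shift is a piecewise translation. The next lemma is akin to the theorem of Boshernitzan and Kornfeld \cite{BK} that interval translation maps of rank at most two are of finite type. Put $K_v=u([v])$.

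\begin{lemma}\label{lem:interval}
For every sufficiently long $v\in\Lang$, the set $K_v$ is a non-degenerate interval. For distinct letters $d,d'$, the sets $u(\sigma[dv])$ and $u(\sigma[d'v])$ have at most one common point.
\end{lemma}
\begin{proof}
For $t\in\R/\Z$ let
\[
\Phi(t)=\{(v,s):v\in\Lang_N,\ s\in K_v,\ s\equiv t \bmod 1\}.
\]
This set is finite, and it is nonempty because $\omega$ is irrational. Locally, $\#\Phi$ is a finite sum of indicators of closed sets, so it is upper semicontinuous.

For $v\in\Lang_N$, monotonicity shows that two different sets $K_{vd}$ and $K_{vd'}$ share at most one point. Let $E$ be the finite set of residues of these common points. If $t\notin E$ and $(v,s)\in\Phi(t)$, then all $y\in[v]$ with $u(y)=s$ have the same digit $y_N$. So $(v,s)\mapsto(y_1\ldots y_N,u(\sigma y))$ is a well-defined map $\Phi(t)\to\Phi(t+\omega)$. It is onto because $\sigma(Z)=Z$. Thus $\#\Phi(t+\omega)\le\#\Phi(t)$ for $t\notin E$.

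The set where $\#\Phi$ attains its minimum is open and nonempty. Every backward orbit of the rotation by $\omega$ enters it within a bounded number $J$ of steps. So $\#\Phi$ is minimal outside the finite set $\bigcup_{j=1}^J(E+j\omega)$. This has two consequences. First, the map $\Phi(t)\to\Phi(t+\omega)$ is bijective for all but finitely many $t$. Second, on an open set where a finite sum of upper semicontinuous functions is constant, each summand is continuous. Hence, for $v\in\Lang_N$, the compact set $K_v$ has finite boundary and finitely many components.

Now let $v$ be a long word with prefix $v'\in\Lang_N$. By monotonicity, $K_v$ is the intersection of $K_{v'}$ with the convex hull of $K_v$. The diameter of $K_v$ tends to zero as $|v|\to\infty$, so $K_v$ is an interval when $v$ is long enough. It is non-degenerate, because finitely many sets $\sigma^j[v]$ cover $Z$ and hence finitely many translates of $K_v$ cover the circle.

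Finally, each nonempty $u(\sigma[dv])$ is a translate of the interval $K_{dv}$. A point common to two of these sets gives two pairs in some $\Phi(t)$ with the same successor. There are only finitely many such points, so there is at most one.
\end{proof}

\begin{prop}\label{prop:qs}
The parameter $\beta$ is quasi-Sturmian.
\end{prop}
\begin{proof}
Let $v\in\Lang$ be long, with $l(v)$ left extensions and $r(v)$ right extensions. The interval $K_v$ has two partitions into non-degenerate intervals with disjoint interiors. One consists of the $l(v)$ sets $u(\sigma[dv])$, and the other of the $r(v)$ sets $K_{vd'}$.

We have $dvd'\in\Lang$ if and only if the interiors of $u(\sigma[dv])$ and $K_{vd'}$ meet. Indeed, if $dvd'\in\Lang$, both sets contain the non-degenerate interval $u(\sigma[dvd'])$. Conversely, a point of $[v]$ whose image is interior to $K_{vd'}$ belongs to $[vd']$. So there are $l(v)+r(v)-1-j(v)$ words $dvd'\in\Lang$, where $j(v)$ counts the interior points of $K_v$ that are division points of both partitions. Summing over $v$ gives
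\[
p(n+2)-2p(n+1)+p(n)=-\sum_{v\in\Lang_n}j(v).
\]
The differences $p(n+1)-p(n)$ are positive integers. Hence there is $\ell$ such that they are constant for $n\ge\ell$ and $j(v)=0$ for $|v|\ge\ell$. For such $v$, any two consecutive right extensions of $v$ can be preceded by a common letter.

Let $g$ be a rational-valued function of range $\ell+1$ on $Z$ with $\int g\,d\mu=0$. Then $u_g$ has some finite range $n$. Suppose that $n>\ell$ and $|v|=n-1$. If $dvd'\in\Lang$, the value of $u_g$ on $[vd']$ equals the value of $u_g+g$ on $[dv]$. So $u_g$ takes the same value on consecutive right extensions of $v$, and it has range $n-1$. By induction it has range $\ell$.

Therefore the kernel of the integration map $\Q^{\Lang_{\ell+1}}\to\Q+\Q\omega$ has dimension at most $p(\ell)-1$. This gives $p(\ell+1)\le p(\ell)+1$.
\end{proof}

\begin{prop}\label{prop:R}
Condition \eqref{eq:R} holds.
\end{prop}
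\begin{proof}
By Proposition~\ref{prop:qs} we may use the results and notation of Section~\ref{sec:qs}. Lemma~\ref{lem:cohom} shows that $h-\kappa F$ is locally constant on $Z$ for some $\kappa$.

Let $\ell$ be large and suppose that $b\Lambda_\ell e$ is minimal forbidden, so that $\lambda_\ell=e'$. Put $y=\max[\Lambda_\ell e]$. By Lemma~\ref{lem:structure}(iii), $Z$ has points above $\lambda$ arbitrarily close to $\lambda$. By minimality we can choose $n>\ell$ such that $\sigma^ny$ is such a point. Then $y_{n-1}=b$, $\sigma^ny>y$ and $m(y,\sigma^ny)=\ell$.

The orbit carrying $\nu_{y,n}$ lies in $X_M$ and contains a point that begins with $b\Lambda_\ell e$. By \eqref{eq:pi}, the image of this point is at distance at least $\beta^{-\ell-2-M}$ from $\pi(Z)$. Testing against $\dist(\cdot,\pi(Z))^\alpha$ gives $nD(\mu,\nu_{y,n})\ge\delta\theta^\ell$, with $\delta$ independent of $\ell$ and $n$. By \eqref{eq:key},
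\[
\kappa\,(F(\sigma^ny)-F(y))\ge r\delta\theta^\ell .
\]
As $\sigma^ny\to\lambda$, the bracket tends to $F(\lambda)-F(y)=\mu[b'\Lambda_{\ell+1}]$. So $\mu[b'\Lambda_{\ell+1}]\ge\delta\theta^\ell$ for all large $\ell$ of this kind. By Lemma~\ref{lem:structure}(ii), the sequence $\mu[b'\Lambda_\ell]$ does not decrease at any other step. Now \eqref{eq:Rlambda} gives \eqref{eq:R}.
\end{proof}

\section{Main results}

\begin{thm}\label{thm:little}
Let $\beta>1$ and $0<\alpha<1$. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The map $T_\beta$ does not have typical periodic optimisation in $\ca$.
\item The parameter $\beta$ is quasi-Sturmian and satisfies \eqref{eq:R}.
\item There are $\varphi\in C^\infty[0,1]$ and a non-atomic measure that is the unique maximising measure of every function in a $\Ca$-neighbourhood of $\varphi$.
\end{enumerate}
\end{thm}
\begin{proof}
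If (i) holds, Proposition~\ref{prop:dichotomy} provides the hypotheses of Section~\ref{sec:rigid}, and Propositions~\ref{prop:qs} and~\ref{prop:R} give (ii). Proposition~\ref{prop:suff} shows that (ii) implies (iii). Clearly (iii) implies (i).
\end{proof}

\begin{thm}\label{thm:big}
Let $\beta>1$ and $0<\alpha\le1$. If $\beta$ is quasi-Sturmian, then $T_\beta$ does not have typical periodic optimisation in $\Ca$. If $Z$ is finite, or not minimal, or not balanced, then it does.
\end{thm}
\begin{proof}
The first claim follows from Proposition~\ref{prop:suff} and the second from Proposition~\ref{prop:dichotomy}.
\end{proof}

We finish by returning to the examples of Section~\ref{sec:examples}.

\begin{cor}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\gamma\in(0,1)$ be irrational and not a Liouville number, and let $0<\alpha\le1$. For $T_{\beta_\gamma}$, every function sufficiently $\Ca$-close to the identity has the Sturmian measure of slope $\gamma$ as its unique maximising measure. In particular, typical periodic optimisation fails in $C^k[0,1]$ for every $1\le k\le\infty$.
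\item For every $\alpha_0\in(0,1)$ there is $\beta$ such that $T_\beta$ has typical periodic optimisation in $\ca$ for all $\alpha<\alpha_0$ and for no $\alpha>\alpha_0$, and does not have it in $\Ca$ for any $\alpha$.
\item If $\beta$ is the Komornik--Loreti constant, then $T_\beta$ has typical periodic optimisation in every $\Ca$ and every $\ca$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i), $\{q\gamma\}$ is bounded below by a constant times a negative power of $q$, so Propositions~\ref{prop:sturm} and~\ref{prop:suff} apply. Parts (ii) and (iii) follow from the two theorems together with Propositions~\ref{prop:sturm} and~\ref{prop:KL}.
\end{proof}

\end{document}
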